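\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{{\bf U}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Khintchine inequalities for Haar unitary matrices]{Sharp Khintchine inequalities for traces of Haar unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the best constant in the $L^1$ Khintchine inequality for sums $\sum_k\Tr(A_kU_k)$, where the $U_k$ are independent Haar unitary matrices of arbitrary sizes, is $8/(3\pi)$. The previous bound, $1/\sqrt2$, goes back to Helgason. More generally, we find the sharp comparison between the $p$th and second moments for all $-1<p<4$. The extremiser is a single trace on $\bU(2)$, whose modulus is that of a semicircular variable. In this range of exponents, this answers a question of Pisier on unitary groups of arbitrary dimensions. The main step is a pointwise bound, by $J_0^2+J_1^2$, for the Fourier transform of Haar measure on $\bU(n)$, $n\ge2$.
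\end{abstract}
\maketitle

\section{Introduction}

Let $U_1,\dots,U_N$ be independent and Haar distributed on the unitary groups $\bU(d_1),\dots,\bU(d_N)$. For complex $d_k\times d_k$ matrices $A_k$, put
\begin{equation}\label{X}
X:=\sum_{k=1}^N\Tr(A_kU_k),\qquad \sigma_k^2:=\frac{1}{d_k}\Tr(A_kA_k^*),
\end{equation}
so that $\E|X|^2=\sum_k\sigma_k^2$. We call $X$ \emph{normalised} if $\E|X|^2=1$. This paper concerns the Khintchine constants
\begin{equation}\label{AB}
\mathsf A_p:=\inf\,(\E|X|^p)^{1/p}\quad(0<p<2),\qquad
\mathsf B_p:=\sup\,(\E|X|^p)^{1/p}\quad(p>2),
\end{equation}
where $X$ ranges over all normalised sums \eqref{X}, with $N$ and the $d_k$ arbitrary.

The commutative versions of these constants are known. For random signs, Szarek \cite{Szarek} found the $L^1$ constant $1/\sqrt2$, and Haagerup \cite{Haagerup} completed the list of $L^p$ constants. When every $d_k=1$, the sum \eqref{X} is a Steinhaus sum. Its $L^1$ constant is the Gaussian value $\sqrt\pi/2=0.8862\ldots$, by Sawa \cite{Sawa}. For other exponents see \cite{KK,Konig}, and for negative ones see \cite{RTW}.

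The sums \eqref{X} are the random Fourier series of a compact group, with one term for each irreducible representation. The inequality $\mathsf A_1>0$ is behind the extension of Littlewood's theorem on random series to compact groups \cite{Helgason,FTR,MP}. Pisier \cite[\S5]{Pisier} asked for the best constants, both when all the $d_k$ equal a given $d$ and when they are arbitrary. To our knowledge, the best bound for $\mathsf A_1$ so far has been the following consequence of $\E|X|^4\le2$ and H\"older's inequality.

\medskip
\noindent{\bf Previous result} (Helgason \cite{Helgason}; see \cite[\S5]{Pisier}). {\it $\mathsf A_1\ge1/\sqrt2$.}
\medskip

Li and Shi \cite{LiShi} recently obtained the constant $1/\sqrt2$ for a single Haar unitary with operator coefficients. A single trace $\Tr(AU)$ on $\bU(n)$ is asymptotically Gaussian as $n\to\infty$ \cite{Meckes,KMS}, and Defant and Masty{\l}o \cite{DM} showed that its normalised first absolute moment is $\sqrt\pi/2+\mathcal O(n^{-1/2})$, uniformly in $A$. Thus the Gaussian value appears both for $n=1$ and for $n\to\infty$. We show that the extremal case is $n=2$.

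\subsection{Results}
Let $S$ have the semicircle density $\frac1{2\pi}\sqrt{4-s^2}$ on $[-2,2]$. By Weyl's integration formula, $|\Tr U|$ has the law of $|S|$ when $U$ is Haar distributed on $\bU(2)$. Put
\[
\gamma_p:=\E|S|^p=\frac{2^p\,\Gamma\left(\frac{p+1}2\right)}{\sqrt\pi\,\Gamma\left(\frac p2+2\right)},\qquad p>-1.
\]

\begin{theorem}\label{T1}
Every normalised sum \eqref{X} satisfies
\begin{equation}\label{laplace}
\E e^{-s|X|^2}\le\E e^{-sS^2},\qquad s>0.
\end{equation}
Moreover,
\begin{equation}\label{moments}
\E|X|^p\ge\gamma_p\quad\text{for }0<p<2,\qquad
\E|X|^p\le\gamma_p\quad\text{for }-1<p<0\text{ and }2<p<4.
\end{equation}
For each such $p$, equality holds if and only if exactly one $A_k$ is non-zero, $d_k=2$, and $A_k$ is unitary.
\end{theorem}

Theorem \ref{T1} is proved in \S\ref{sums}. It gives $\mathsf A_p=\gamma_p^{1/p}$ for $0<p<2$ and $\mathsf B_p=\gamma_p^{1/p}$ for $2<p<4$. The same values hold when all the $d_k$ are required to equal $2$. In particular,
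\[
\mathsf A_1=\frac{8}{3\pi}=0.8488\ldots.
\]

Our second result concerns the Fourier transform of Haar measure, that is, the Br\'ezin--Gross--Witten integral \cite{BG,GW} at imaginary coupling. Define
\begin{equation}\label{Phi}
\Phi(u):=J_0(2\sqrt u)^2+J_1(2\sqrt u)^2,\qquad u\ge0.
\end{equation}

\begin{theorem}\label{T2}
Let $n\ge2$ and let $A$ be an $n\times n$ matrix with $\Tr(AA^*)=n$. Then
\[
\left|\int_{\bU(n)}e^{2i\sqrt u\,\operatorname{Re}\Tr(AU)}\,dU\right|\le\Phi(u),\qquad u\ge0.
\]
Equality holds for all $u$ when $n=2$ and $A$ is unitary.
\end{theorem}

Theorem \ref{T2} is proved in \S\ref{single}. It fails for $n=1$, so one-dimensional terms need a separate argument. Passing to Fourier transforms and separating the factors by a weighted mean inequality is Haagerup's strategy \cite{Haagerup}. Here $\Phi$ replaces the Gaussian as the comparison function. The numerical input consists of values and zeros of Bessel functions, which are listed in the appendices.

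We record two consequences.

\begin{corollary}\label{C}
{\rm(i)} Let $G$ be a compact group and let $f\in L^2(G)$ have Fourier series $\sum_\pi d_\pi\Tr(\hat f(\pi)\pi(x))$. Let $f_U(x):=\sum_\pi d_\pi\Tr(U_\pi\hat f(\pi)\pi(x))$, with independent Haar unitaries $U_\pi$. Then
\[
\|f\|_2\le\frac{3\pi}8\,\E\|f_U\|_1 .
\]
The constant is attained whenever $G$ has an irreducible representation of dimension two.

{\rm(ii)} For $n\ge1$ and $1\le p\le2$, the projection constant of the complex Schatten class $\mathcal S_p^n$ is at least $8n/(3\pi)$. Equality holds for $p=1$, $n=2$.
\end{corollary}

\subsection{Next steps}
We do not treat $p>4$, where $S$ cannot always be extremal: $\E S^6=5$, while $\E|\Tr U|^6=6$ on $\bU(3)$. Nor do we treat the other parts of Pisier's question, which concern a fixed dimension $d\ge3$ and the orthogonal and special unitary groups. Our proof uses the rotation invariance of $X$ throughout, so those groups would need further ideas.

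\section{Integral representations for the moments}\label{reps}

Put
\[
g(u):=J_0(2\sqrt u)=\sum_{k\ge0}\frac{(-u)^k}{k!^2}=\prod_{k\ge1}\Bigl(1-\frac u{z_k}\Bigr),\qquad
\psi_X(u):=\E\,g(u|X|^2).
\]
Here $0<z_1<z_2<\cdots$ and $\sum_k1/z_k=1$. Since $g$ is an average of cosines, its Taylor polynomials of even degree are upper bounds for $g$ on $[0,\infty)$, and those of odd degree are lower bounds.

The law of $X$ is rotation invariant, so $\psi_X(u)=\E\exp(2i\sqrt u\operatorname{Re}X)$. Hence $\psi_X$ is the product of the corresponding functions for the terms of \eqref{X}. A term with $d_k=1$ contributes $g(\sigma_k^2u)$.

For $U\in\bU(2)$, the diagonal entries are $\sqrt t\,\xi_1$ and $\sqrt t\,\xi_2$, where $t$ is uniform on $[0,1]$, the $\xi_i$ are uniform on the circle, and all three are independent. If $AA^*$ has eigenvalues $b_1,b_2$, the singular value decomposition therefore gives
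\begin{equation}\label{K}
\psi_{\Tr(AU)}(u)=K(b_1u,b_2u),\qquad K(a,b):=\int_0^1g(at)g(bt)\,dt.
\end{equation}
We have $\Phi=g^2+ug'^2$ and $(ug')'=-g$. Consequently
\begin{equation}\label{dPhi}
\Phi'=-g'^2,\qquad (u\Phi)'=g^2,
\end{equation}
and so $\Phi(u)=K(u,u)=\E\,g(uS^2)$. The even moments of $S$ are the Catalan numbers, whence
\begin{equation}\label{Phi5}
\Phi(u)\ge\Phi_5(u):=1-u+\frac{u^2}2-\frac{5u^3}{36}+\frac{7u^4}{288}-\frac{7u^5}{2400}.
\end{equation}

For normalised $X$ define
\[
\Delta(T):=\int_0^T(\Phi-\psi_X)\,du,\qquad \Lambda(s):=\E e^{-sS^2}-\E e^{-s|X|^2}.
\]
The identity $\int_0^\infty g(uR)e^{-u/s}du=se^{-sR}$ and an integration by parts give
\begin{equation}\label{Lam}
\Lambda(s)=\frac1{s^2}\int_0^\infty\Delta(T)e^{-T/s}\,dT.
\end{equation}
The power $R^q$ equals $\Gamma(-q)^{-1}\int_0^\infty e^{-sR}s^{-1-q}ds$ for $q<0$. The same formula holds with $e^{-sR}-1$ in place of $e^{-sR}$ for $0<q<1$, and with $e^{-sR}-1+sR$ for $1<q<2$. As $\E|X|^2=\E S^2$, we obtain
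\begin{equation}\label{Mellin}
\gamma_p-\E|X|^p=\frac1{\Gamma(-p/2)}\int_0^\infty\Lambda(s)\,s^{-1-p/2}\,ds,\qquad -1<p<4,\quad p\ne0,2.
\end{equation}
The inequalities of Theorem \ref{T1} will thus follow from $\Delta\ge0$. We need the following properties of $\Phi$.

\begin{lemma}\label{LPhi}
{\rm(a)} $\Phi$ is positive and decreasing, $u\Phi(u)$ is increasing, and $\Phi$ is convex on $[0,3.6]$.

{\rm(b)} $\Phi(\theta u)\le\Phi(u)^\theta$ for $0\le\theta\le1$, and $\Phi(u)\ge e^{-u}$.

{\rm(c)} For $u\ge z_1$,
\[
\int_0^u\Phi\ge0.6215\sqrt u,\qquad \frac{0.6215}{2\sqrt u+\frac12}\le\Phi(u)\le\frac{0.6482}{2\sqrt u-\frac12}.
\]

{\rm(d)} $\sqrt u\,\Phi(u)$ is at most $0.435$ for $u\ge0$, at most $0.391$ for $u\ge1$, at most $0.36$ for $2\le u\le4$, and at most $0.371$ for $u\ge4$.
\end{lemma}

Lemma \ref{LPhi} is proved in Appendix \ref{AppPhi}. The values of $\Phi$ used below are in \eqref{table}.

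\section{The Fourier transform of a single trace}\label{single}

In this section $X=\Tr(AU)$ with $U\in\bU(n)$ and $\Tr(AA^*)=n$, and we write $\psi=\psi_X$. We prove $|\psi|\le\Phi$ in three stages:
\begin{itemize}
\item[1.] For $n=2$ we analyse the kernel $K$ directly.
\item[2.] For $n\ge3$ and $u\le2.7$ we use the first four moments of $|X|^2$.
\item[3.] For $n\ge3$ and $u\ge2.7$ we average over a block diagonal subgroup and use induction on $n$.
\end{itemize}

\subsection{The case $n=2$}
By \eqref{K} we must prove that
\begin{equation}\label{Kbound}
|K(a,b)|\le\Phi\Bigl(\frac{a+b}2\Bigr),\qquad a>b\ge0.
\end{equation}
Put $x=2\sqrt a$, $y=2\sqrt b$ and $w=\sqrt{(x^2+y^2)/2}$. Write $J_0=r\cos\vartheta$ and $J_1=r\sin\vartheta$, with $r>0$ and $\vartheta$ continuous. The right-hand side of \eqref{Kbound} is then $r(w)^2$. Lommel's integral \cite{Watson} reads
\begin{align}
K&=\frac{2\bigl(xJ_1(x)J_0(y)-yJ_0(x)J_1(y)\bigr)}{x^2-y^2}\notag\\
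&=r(x)r(y)\left(\frac{\sin(\vartheta(x)-\vartheta(y))}{x-y}+\frac{\sin(\vartheta(x)+\vartheta(y))}{x+y}\right).\label{Lommel}
\end{align}

\emph{Both bounds when $x\ge5.5$ and $x-y\ge2.5$.}
By \eqref{Lommel}, $|K|\le2x\,r(x)r(y)/(x^2-y^2)$. Applying Lemma \ref{LPhi}(c) to $r(x)$ and $r(w)$, we get
\[
\frac{|K|}{r(w)^2}\le1.3\,r(y)h(x,y),\qquad h(x,y):=\frac{2x\,(w+\frac12)}{(x^2-y^2)\sqrt{x-\frac12}}.
\]
Lemma \ref{LPhi}(a,d) gives $r(y)\le\min(1,y^{-1/2})$. It therefore suffices to show that $h\le0.75\max(1,\sqrt y)$. Since $h$ decreases in $x$, we may take $x=\max(5.5,\,y+2.5)$.

On $[0,3]$ the function $h(5.5,y)$ is increasing and convex, with $h(5.5,1)<0.75$ and $h(5.5,3)<1.15<0.75\sqrt3$. The claim follows there by the concavity of $\sqrt y$. For $y\ge3$ and $x=y+2.5$ we have $w\le y+1.5$ and $2x/(x^2-y^2)\le0.52$. Hence $h\le0.52\sqrt{y+2}\le0.75\sqrt y$.

\emph{The upper bound when $x\le5.5$ or $x-y\le2.5$.}
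The second zero of $J_0$ exceeds $5.5$, and consecutive zeros are more than $3$ apart. So for each $t\in(0,1]$ the interval $(bt,at)$ contains at most one $z_k$. With $v=(a+b)t/2$ and $\delta=(a-b)t/2$,
\[
g(at)g(bt)=\prod_k\frac{(z_k-v)^2-\delta^2}{z_k^2}.
\]
Either exactly one factor is negative and the product is at most $0$, or no factor is negative and the product is at most $g(v)^2$. Integration in $t$ gives $K\le r(w)^2$.

\emph{The lower bound in the remaining cases.}
By Neumann's addition theorem, $K$ is an average of values of $2J_1(s)/s$. Hence $K\ge-0.133$. For $w\le5$ this is enough, since $r(w)^2\ge\Phi(6.25)>0.138$.

Let $w\ge5$. If $x-y\ge2.5$, then $x\ge5.5$, a case already treated. If $x-y\le2.5$, then $y\ge3$. Now $\vartheta'(s)=1-\sin(2\vartheta(s))/(2s)$ lies in $[\frac56,\frac76]$ for $s\ge3$, so $0\le\vartheta(x)-\vartheta(y)<\pi$. By \eqref{Lommel},
\[
K\ge-\frac{r(x)r(y)}{x+y}\ge-\frac{r(w)}w\ge-r(w)^2,
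\]
where the last step uses Lemma \ref{LPhi}(c). This proves \eqref{Kbound}.

\subsection{Averages of Laguerre polynomials}
Let $R=|X|^2$, $B=AA^*$, $C=B-I$ and $q_j=\Tr C^j$, so that $q_1=0$. Expand $(\Tr AU)^k$ in Schur functions and use Schur orthogonality. This gives
\[
\E R^k=k!\,M_k(B),\qquad M_k(B):=\sum_{\lambda\vdash k}\frac{f^\lambda s_\lambda(B)}{(n)_\lambda},\qquad (n)_\lambda:=\prod_{(i,j)\in\lambda}(n+j-i).
\]
The sum is over partitions with at most $n$ rows, and $f^\lambda$ counts standard tableaux. With $L_k$ the Laguerre polynomial, define
\[
\ell_k:=\E L_k(R)=\sum_{j=0}^k(-1)^j\binom kjM_j(B),\qquad \kappa:=-\ell_2 .
\]
Then $\ell_1=0$, and
\begin{equation}\label{Ml}
M_2(B)=1-\kappa,\qquad M_3(B)=1-3\kappa-\ell_3,\qquad M_4(B)=1-6\kappa-4\ell_3+\ell_4.
\end{equation}

The derivative of $s_\lambda(C+tI)$ in $t$ is $\sum(n+j-i)\,s_{\lambda\setminus(i,j)}(C+tI)$, summed over the removable boxes of $\lambda$ \cite[I.3, Example 10]{Macdonald}. Also $\sum_{\lambda=\mu+\square}f^\lambda=kf^\mu$ for $\mu\vdash k-1$. It follows that
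\[
\frac d{dt}M_k(C+tI)=kM_{k-1}(C+tI),\qquad k\le n,
\]
and hence $\ell_k=(-1)^kM_k(C)$ for $k\le n$. When $(k,n)=(4,3)$, the partition $(1^4)$ is absent and the derivative has the extra term $-\frac16\det(C+tI)$. In that case
\[
\ell_4=M_4(C)-\frac16\int_0^1\det(C+tI)\,dt.
\]
In terms of power sums,
\begin{gather}
\kappa=\frac{q_2}{n(n^2-1)}\quad(n\ge2),\qquad \ell_3=-\frac{4q_3}{n(n^2-1)(n^2-4)}\quad(n\ge3),\label{l23}\\
\ell_4=\frac{3(n^2+6)q_2^2-30nq_4}{n^2(n^2-1)(n^2-4)(n^2-9)}\quad(n\ge4),\notag\\
\ell_4=\frac{q_2^2}{720}+\frac{q_2-1}{24}-\frac{q_3}{18}\quad(n=3).\notag
\end{gather}

\begin{lemma}\label{Lmom}
For $n\ge3$ we have $0\le\kappa\le\frac14$, $\ -\kappa\le\ell_3\le\frac1{40}$ and $\ell_4\le\frac1{14}$.
\end{lemma}

\begin{proof}
The eigenvalues $t$ of $C$ lie in $[-1,n-1]$ and sum to zero. Hence $q_2\le n(n-1)$ and $\kappa\le1/(n+1)$. Summing $(t+1)(t-\frac12)^2\ge0$ over the eigenvalues gives $q_3\ge-n/4$, so $\ell_3\le\frac1{40}$.

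The bound $\ell_3\ge-\kappa$ says that $4q_3\le(n^2-4)q_2$. For $n\ge4$ this follows from $q_3\le(n-1)q_2$. For $n=3$ it follows from the discriminant inequality $6q_3^2\le q_2^3$ and $q_2\le6$.

We turn to $\ell_4$. For $n=3$ we also have $\det B=1-q_2/2+q_3/3\ge0$, so $q_3\ge\max(-\frac34,\frac32q_2-3)$. The resulting bound for $\ell_4$ on $0\le q_2\le6$ is largest at $q_2=\frac32$, where it equals $\frac{21}{320}<\frac1{14}$.

For $n\ge4$ put $v=q_2/n\le n-1$ and $\omega=q_4/n$. We claim that $66v^2-30\omega\le90$. This is clear if $v\le1$. If $v\ge1$, averaging $(t+1)(t-v)^2(t+2v-1)\ge0$ gives $\omega\ge v^3-v^2+v$, and then
\[
66v^2-30\omega\le96-6v-6(v-2)^2(5v+4)\le90.
\]
Consequently
\[
\ell_4=\frac{3(n^2-16)v^2+66v^2-30\omega}{(n^2-1)(n^2-4)(n^2-9)}\le\frac{3(n^2-16)(n-1)^2+90}{(n^2-1)(n^2-4)(n^2-9)}.
\]
For $n=4,5,6$ the last fraction equals $\frac1{14}$, $\frac{522}{8064}$, $\frac{1590}{30240}$. For $n\ge7$ it is at most $\frac3{45}+\frac{90}{86400}$. None of these exceeds $\frac1{14}$.
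\end{proof}

\subsection{The range $u\le2.7$ for $n\ge3$}
We use polynomial bounds for $g$ that are accurate further from the origin than its Taylor polynomials.

\begin{lemma}\label{Lpoly}
For all $y\ge0$ we have $Q(y)\le g(y)\le P(y)$, where
\begin{align*}
P(y)&:=1-0.9584\,y+0.4293\,\frac{y^2}{2!}-0.1044\,\frac{y^3}{3!}+0.01156\,\frac{y^4}{4!},\\
Q(y)&:=0.85-0.775\,y+0.135\,y^2-0.0065\,y^3.
\end{align*}
\end{lemma}

Lemma \ref{Lpoly} is proved in Appendix \ref{AppPoly}. Together with \eqref{Ml} and Lemma \ref{Lmom}, it gives
\[
\psi(u)\ge\E Q(uR)\ge0.85-0.775u+0.27(1-\kappa)u^2-0.039(1-2\kappa)u^3 .
\]
The right-hand side is affine in $\kappa$. For $\kappa=0$ and for $\kappa=\frac14$ it decreases in $u$ and exceeds $-0.151$ at $u=2.7$. Since $\Phi(2.7)>0.167$, we have $\psi\ge-\Phi$ on $[0,2.7]$.

For the upper bound, let $\sum_{k=0}^4c_k(-y)^k/k!$ be any majorant of $g$ on $[0,\infty)$ with $c_4\ge0$. By \eqref{Ml},
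\[
\psi(u)\le\alpha_0-\alpha_2\kappa+\alpha_3\ell_3+\alpha_4\ell_4,
\]
where
\[
\alpha_0=\sum_{k=0}^4c_k(-u)^k,\quad \alpha_2=c_2u^2-3c_3u^3+6c_4u^4,\quad \alpha_3=c_3u^3-4c_4u^4,\quad \alpha_4=c_4u^4 .
\]
If $\alpha_2\ge0$ and $\alpha_2+\alpha_3\ge0$, Lemma \ref{Lmom} yields
\begin{equation}\label{F}
\psi(u)\le F(u):=\alpha_0+\frac{\max(\alpha_3,0)}{40}+\frac{\alpha_4}{14}.
\end{equation}

For $0\le u\le1$ take the Taylor polynomial, $c_k=1/k!$. Then $\alpha_2\ge0$ and $\alpha_3\ge0$, and
\[
\Phi_5(u)-F(u)\ge u^3\,(0.0236-0.0162u-0.003u^2)\ge0 .
\]

For $1\le u\le2.7$ take the majorant $P$. On this interval
\begin{align*}
\alpha_2&=u^2(0.4293-0.3132u+0.06936u^2)>0,\\
\alpha_2+\alpha_3&=u^2(0.4293-0.2088u+0.02312u^2)>0,
\end{align*}
so \eqref{F} applies. On $[1,2.25]$ we have $\alpha_3\ge0$ and
\[
\frac{\Phi_5(u)-F(u)}u\ge-0.0416+0.0707u-0.0371u^2+0.01307u^3-0.00292u^4 .
\]
This quartic is concave and exceeds $0.002$ at both endpoints. On $[2.25,2.7]$ we have $\alpha_3<0.005$. The function $\alpha_0+\alpha_4/14$ is convex and is less than $0.146$ at both endpoints. Hence $F<0.147<\Phi(2.7)$ there.

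By \eqref{Phi5} and the monotonicity of $\Phi$, we conclude that $|\psi|\le\Phi$ on $[0,2.7]$.

\subsection{The range $u\ge2.7$ for $n\ge3$}
Assume Theorem \ref{T2} in dimensions $2,\dots,n-1$. Every Hermitian matrix is unitarily similar to one with constant diagonal. After multiplying $A$ on the right by a unitary matrix, we may therefore assume that its columns are unit vectors.

Put $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Let $D_1,D_2$ be the diagonal blocks of $UA$ of these sizes. Replacing $U$ by $\operatorname{diag}(V_1,V_2)U$, with independent Haar unitaries $V_i\in\bU(n_i)$, shows that $X$ has the law of
\[
\Tr(V_1D_1)+\Tr(V_2D_2).
\]
Let $v_i=\Tr(D_iD_i^*)/n_i$. Each column of $UA$ is uniform on the unit sphere. So $v_i$ is the mean of $n_i$ variables, each distributed as $\beta_i\sim\mathrm{Beta}(n_i,n-n_i)$. By Jensen's inequality,
\begin{equation}\label{cx}
\E f(v_i)\le\E f(\beta_i)\qquad\text{for convex $f$ on $(0,1]$}.
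\end{equation}

We shall apply \eqref{cx} to the following bounds from Lemma \ref{LPhi}(a,d), valid for $u\ge2.7$ and $0<t\le1$:
\begin{equation}\label{two}
\Phi(ut)^2\le\Phi(2.7t)^2,\qquad \Phi(ut)^2\le\frac{0.19}{ut}.
\end{equation}
Both right-hand sides are convex in $t$.

We also need three integrals. On $[0,1]$, the convex functions $\Phi(2.7t)$ and $\Phi(2.7t)^2$ lie below their piecewise linear interpolants at the nodes $t=0,\frac16,\dots,1$. Integrating an interpolant against $6t(1-t)$ gives the nodes the weights $\frac1{432}(11,58,94,106,94,58,11)$. Against $2t$ the weights are $\frac1{108}(1,6,12,18,24,30,17)$. The values \eqref{table} then give
\begin{equation}\label{ints}
\begin{gathered}
\int_0^16t(1-t)\Phi(2.7t)^2dt<0.155,\\
\int_0^12t\,\Phi(2.7t)\,dt<0.266,\qquad \int_0^12t\,\Phi(2.7t)^2dt<0.09 .
\end{gathered}
\end{equation}
Finally, $\Phi(u)>0.156$ for $u\le5$, and $u\Phi(u)>0.78$ for $u\ge5$.

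Suppose first that $n\ge4$. Conditioning on $U$ and using the induction hypothesis, we have
\[
|\psi(u)|\le\E\,\Phi(uv_1)\Phi(uv_2)\le\tfrac12\E\,\Phi(uv_1)^2+\tfrac12\E\,\Phi(uv_2)^2 .
\]
For either parity of $n$, the average of the laws of $\beta_1$ and $\beta_2$ is $\mathrm{Beta}(n_1,n_1)$. This law is dominated by $\mathrm{Beta}(2,2)$ in the convex order, because the two symmetric densities coincide or cross twice, with the latter having the heavier ends. Hence \eqref{cx}--\eqref{ints} give $|\psi(u)|<0.155$ for $u\ge2.7$. They also give $|\psi(u)|\le0.57/u$, since $\int_0^16(1-t)\,dt=3$. The first bound suffices for $u\le5$ and the second for $u\ge5$.

Now let $n=3$. Then $v_1$ has density $2(1-t)$ and $\beta_2$ has density $2t$. The Cauchy--Schwarz inequality gives
\[
\psi(u)^2\le\E\,g(uv_1)^2\cdot\E\,\Phi(uv_2)^2 .
\]
By \eqref{dPhi} and an integration by parts, the first factor equals $\int_0^12t\,\Phi(ut)\,dt$. For $2.7\le u\le5$, \eqref{cx}--\eqref{ints} give
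\[
\psi(u)^2<0.266\cdot0.09<0.155^2.
\]
For $u\ge5$, the first factor is at most $2\Phi(u)$, because $t\Phi(ut)\le\Phi(u)$. The second is at most $0.38/u$. Thus $\psi(u)^2\le0.76\,\Phi(u)/u\le\Phi(u)^2$.

This completes the proof of Theorem \ref{T2}. \qed

\section{Sums of traces}\label{sums}

\subsection{Terms of dimension one}
Let $X$ be a normalised sum \eqref{X} with all $\sigma_k>0$, and put $\sigma_0^2=\sum_{d_k\ge2}\sigma_k^2$. Theorem \ref{T2} and Lemma \ref{LPhi}(b) give
\begin{equation}\label{prod}
|\psi_X(u)|\le\Phi(u)^{\sigma_0^2}\prod_{d_k=1}|g(\sigma_k^2u)| .
\end{equation}
If no $d_k$ equals $1$, it follows at once that $\Delta\ge0$. For the general case we use three facts about $g$:
\begin{equation}\label{gfacts}
0\le g(u)\le e^{-u}\ \ (u\le z_1),\qquad |g(u)|\le0.403\ \ (u\ge z_1),\qquad |g(u)|\le\Phi(u)\ \ (u\le2).
\end{equation}
The first comes from the product formula, and the second from the size of the first minimum of $J_0$. On $[0,z_1]$ the third follows from the first. On $[z_1,2]$ it follows from $|g(u)|\le|g(2)|<0.197<\Phi(2)$.

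We also need the fourth moment. For independent rotation invariant terms $X_k=\Tr(A_kU_k)$,
\begin{equation}\label{fourth}
\E|X|^4=2\bigl(\E|X|^2\bigr)^2-\sum_k\bigl(2\sigma_k^4-\E|X_k|^4\bigr).
\end{equation}
The $k$th summand equals $\sigma_k^4$ if $d_k=1$. If $d_k\ge2$, then by \eqref{Ml} and \eqref{l23} it is non-negative, and it vanishes only when $A_kA_k^*=\sigma_k^2I$.

\begin{lemma}\label{LDelta}
For every normalised sum \eqref{X} and every $T\ge0$,
\[
\int_0^T\psi_X(u)\,du\le\int_0^T\Phi(u)\,du .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $T\le4$.} We show that $\psi_X(u)\le\Phi(u)$ for $u\le4$. If $\sigma_k^2u\le2$ for every $k$ with $d_k=1$, this follows from \eqref{prod}, \eqref{gfacts} and Lemma \ref{LPhi}(b).

Otherwise $X=\sigma\xi+W$, where $\xi$ is uniform on the circle, $W$ is the sum of the other terms, and $2<\sigma^2u\le4$. Then $-0.403\le g(\sigma^2u)<0$, so we may assume that $\psi_W(u)<0$. Since $g(y)\ge1-y$, this forces $(1-\sigma^2)u>1$. On the other hand $(1-\sigma^2)u<2$, so the first argument applies to $W$. It gives $|\psi_W(u)|\le\Phi((1-\sigma^2)u)\le\Phi(1)$. Therefore
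\[
\psi_X(u)\le0.403\cdot0.383<\Phi(4)\le\Phi(u).
\]

\emph{Step 2: $T\ge4$, and $\sigma_k^2\le\frac12$ whenever $d_k=1$.} Put $s_k=\sigma_k^{-2}$. By \eqref{prod} and the weighted arithmetic--geometric mean inequality,
\[
|\psi_X(u)|\le\sigma_0^2\,\Phi(u)+\sum_{d_k=1}\sigma_k^2\,|g(u/s_k)|^{s_k}.
\]
By Lemma \ref{LPhi}(c), it is enough to prove that $\int_0^T|g(u/s)|^sdu\le0.62\sqrt T$ for $s\ge2$.

The part $u\le sz_1$ contributes at most $1$, by \eqref{gfacts}. Since $s\cdot0.403^{s-2}\le2$, the rest contributes at most
\[
2\int_{z_1}^{T/2}g^2=T\Phi(T/2)-2z_1\Phi(z_1)\le T\Phi(T/2)-0.779 .
\]
The total is at most $0.221+T\Phi(T/2)$. By Lemma \ref{LPhi}(d), this is at most $(0.1105+0.36\sqrt2)\sqrt T$ for $4\le T\le8$, and at most $(0.079+0.371\sqrt2)\sqrt T$ for $T\ge8$. Both constants are less than $0.62$.

\emph{Step 3: $T\ge4$, and $X=\sigma\xi+W$ with $\sigma^2>\frac12$.} Here we keep the cancellation in the integral by applying \eqref{Kbound} once more. Put $Y=(\sigma^2+|W|^2)/2$, so that $Y\ge\frac14$ and $TY\ge1$. By Lemma \ref{LPhi}(d),
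\[
\int_0^T\psi_X\,du=T\,\E K(\sigma^2T,|W|^2T)\le T\,\E\Phi(TY)\le0.391\sqrt T\;\E Y^{-1/2}.
\]
We have $\E Y=\frac12$, and \eqref{fourth} applied to $W$ gives $\operatorname{Var}Y\le\frac14(1-\sigma^2)^2\le\frac1{16}$.

Let $q$ be the quadratic that agrees with $y^{-1/2}$ at $\frac14$ and is tangent to it at $\frac34$. The second derivative of $y^{-1/2}$ is positive and the third is negative. So $q$ is convex, and $q(y)\ge y^{-1/2}$ for $y\ge\frac14$. The uniform law on $\{\frac14,\frac34\}$ has mean $\frac12$ and variance $\frac1{16}$, whence
\[
\E Y^{-1/2}\le\E q(Y)\le\tfrac12\bigl(q(\tfrac14)+q(\tfrac34)\bigr)=1+\frac1{\sqrt3}.
\]
As $0.391(1+1/\sqrt3)<0.62$, Lemma \ref{LPhi}(c) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Lemma \ref{LDelta} says that $\Delta\ge0$. By \eqref{Lam}, $\Lambda\ge0$, which is \eqref{laplace}. The factor $\Gamma(-p/2)$ is negative for $0<p<2$, and positive for $-1<p<0$ and for $2<p<4$. So \eqref{Mellin} gives \eqref{moments}.

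Suppose that equality holds for some $p$. Then $\Lambda\equiv0$, so $|X|$ has the law of $|S|$ and $\psi_X=\Phi$. In particular $\E|X|^4=2$. By \eqref{fourth}, every non-zero term has $d_k\ge2$ and $A_kA_k^*=\sigma_k^2I$.

For such a term, $\E|X_k|^6$ equals $5\sigma_k^6$ if $d_k=2$, and equals $6\sigma_k^6$ if $d_k\ge3$ by \eqref{l23}. Hence, as $u\to0$,
\[
\log\psi_X(u)=-u+\frac{u^3}{36}\sum_{d_k=2}\sigma_k^6+\mathcal O(u^4),\qquad
\log\Phi(u)=-u+\frac{u^3}{36}+\mathcal O(u^4).
\]
Thus $\sum_{d_k=2}\sigma_k^6=1=\sum_k\sigma_k^2$. This forces a single non-zero term, with $d_k=2$ and $A_k$ unitary. Conversely, such a term has $|X|$ distributed as $|S|$. \qed

\begin{remark}
Letting $p\downarrow0$ in \eqref{moments} gives the sharp bound $\E\log|X|\ge\E\log|S|=-\frac12$. The density of $S$ is at most $1/\pi$, so \eqref{laplace} with $s=\varepsilon^{-2}$ gives $\mathbb P(|X|\le\varepsilon)\le e\varepsilon/\sqrt\pi$. The example $X=\Tr U$ on $\bU(2)$ shows that the order $\varepsilon$ cannot be improved.
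\end{remark}

\subsection{Proof of Corollary \ref{C}}
(i) By approximation in $L^2$ we may assume that the series is finite. For fixed $x$, $f_U(x)$ is a sum \eqref{X} with second moment $\|f\|_2^2$. Apply Theorem \ref{T1} with $p=1$ and integrate over $x$. Equality holds when $f$ is the character of a two-dimensional irreducible representation.

(ii) Write $\pi_1$ for the absolutely summing norm of the identity and $\lambda$ for the projection constant. Defant and Masty{\l}o \cite[Proposition 3.1 and \S4]{DM} show that
\[
\pi_1(\mathcal S_p^n)\,\lambda(\mathcal S_p^n)=n^2,\qquad
\pi_1(\mathcal S_p^n)\le\frac{n^{1-1/p}}{\inf\{\E|\Tr(AU)|:\|A\|_{\mathcal S_p}=1\}} .
\]
Since $\|A\|_{\mathcal S_2}\ge n^{1/2-1/p}\|A\|_{\mathcal S_p}$, Theorem \ref{T1} bounds the infimum below by $\frac8{3\pi}n^{-1/p}$. The case of equality follows from the formula $\lambda(\mathcal S_1^n)=n\,\E|\Tr U|$ of \cite{DGMMM}. \qed

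\appendix

\section{The function $\Phi$ and the proof of Lemma \ref{LPhi}}\label{AppPhi}

The series $\Phi(u)=\sum_k\binom{2k}k(-u)^k/(k!\,(k+1)!)$ gives the following values, rounded to four decimals:
\begin{equation}\label{table}
\begin{gathered}
\begin{array}{c|cccccc}
u&0.45&0.9&1.35&1.8&2.25&2.7\\\hline
\Phi(u)&0.6395&0.4181&0.2886&0.2178&0.1826&0.1676
\end{array}\\[4pt]
\begin{array}{c|ccccc}
u&1&2&4&5&6.25\\\hline
\Phi(u)&0.3827&0.1988&0.1621&0.1568&0.1388
\end{array}
\end{gathered}
\end{equation}
For the standard facts on Bessel functions see \cite{Watson}. Write $j_{\nu,1}$ for the first positive zero of $J_\nu$, so that $z_1=j_{0,1}^2/4$. We use
\begin{gather*}
j_{0,1}=2.40483,\quad J_1(j_{0,1})=0.519147,\qquad j_{1,1}=3.83171,\quad J_0(j_{1,1})=-0.402759,\\
\min_{s>0}\,2J_1(s)/s=-0.13228,\qquad g(2)=-0.19655,
\end{gather*}
together with
\begin{equation}\label{gk}
g^{(k)}(u)=(-1)^ku^{-k/2}J_k(2\sqrt u).
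\end{equation}

(a) The monotonicity statements follow from \eqref{dPhi}. By \eqref{gk}, $\Phi''=-2g'g''\ge0$ for $u\le j_{1,1}^2/4=3.67\ldots$.

(b) Put $L=-\log\Phi$. Since $L(0)=0$ and $L'(0)=1$, it suffices to show that $L(u)/u$ is non-increasing.

On $[0,1.5]$ the product formula for $J_1$ gives $0<-g'(u)\le e^{-u/2}$. By \eqref{dPhi}, $\Phi(u)\ge e^{-u}$ there. The power series gives $2g''(u)\ge1-u/3\ge e^{-u/2}$ on the same interval. Hence
\[
L''=\frac{|g'|\,\bigl(|g'|^3-2g''\Phi\bigr)}{\Phi^2}\le0,
\]
so $L(u)/u$ is non-increasing on $(0,1.5]$. For $u\ge1.5$ we have $\Phi(u)<1/e$, and therefore $uL'=ug'^2/\Phi\le1<L$.

(c) Put $H(u)=u^{-1/2}\int_0^u\Phi$ and $x=2\sqrt u$. Differentiation shows that $\int_0^u\Phi=u(2\Phi+gg')$. Thus
\[
H=x\Phi-J_0(x)J_1(x),\qquad H'=\frac{J_0(x)J_1(x)}{2u}.
\]
The local maxima of $H$ are the values of $xJ_1(x)^2$ at the zeros of $J_0$. The local minima are the values of $xJ_0(x)^2$ at the positive zeros of $J_1$.

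The function $f=\sqrt x\,J_\nu(x)$ satisfies $f''+\rho f=0$ with $\rho=1+(\frac14-\nu^2)/x^2$. Hence $(f'^2+\rho f^2)'=\rho'f^2$. Taking $\nu=0$ shows that the local maxima decrease, and taking $\nu=1$ shows that the local minima increase. So for $u\ge z_1$,
\[
0.6215<j_{1,1}J_0(j_{1,1})^2\le H(u)\le j_{0,1}J_1(j_{0,1})^2<0.6482 .
\]
The bounds for $\Phi$ now follow from $|J_0J_1|\le\Phi/2$.

(d) For $u\ge4$ use (c). On an interval $[u_1,u_2]$, part (a) gives $u\Phi(u)^2\le u_2\Phi(u_2)\Phi(u_1)$. With \eqref{table}, this yields the bound $0.391$ on $[1,2]$ and the bound $0.36$ on $[2,4]$.

For $u\le1$, note that $(\sqrt u\,\Phi)'=(J_0(x)^2-J_1(x)^2)/x$. The ratio $J_1/J_0$ increases on $[0,2]$ and passes through $1$ between $x=1.43$ and $x=1.44$. The maximum of $\sqrt u\,\Phi$ on $[0,1]$ is therefore at most
\[
0.72\,\bigl(J_0(1.43)^2+J_1(1.43)^2\bigr)<0.72\cdot0.603<0.435 .
\]
This completes the proof of Lemma \ref{LPhi}.

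\section{Hermite interpolation and the proof of Lemma \ref{Lpoly}}\label{AppPoly}

We use the values
\[
\begin{array}{c|cccc}
x&2.5&3.5&6&7\\\hline
J_0(x)&-0.04838378&-0.38012774&0.15064526&0.30007927\\
J_1(x)&0.49709410&0.13737753&-0.27668386&-0.00468282
\end{array}
\]
and the bounds $j_{4,1}>7.58$ and $j_{5,1}>8.77$. By \eqref{gk}, $g^{(4)}\ge0$ on $[0,14]$ and $g^{(5)}\le0$ on $[0,19]$.

Let $P_0$ be the quartic that agrees with $g$ at $0$ and is tangent to $g$ at $\frac{49}{16}$ and $\frac{49}4$. To the accuracy shown,
\[
P_0(y)=1-0.958434\,y+0.214606\,y^2-0.0174090\,y^3+0.00048133\,y^4 .
\]
For $y\in[0,19]$, Hermite's remainder formula gives, for some $\eta\in[0,19]$,
\[
g(y)-P_0(y)=\frac{g^{(5)}(\eta)}{5!}\,y\Bigl(y-\frac{49}{16}\Bigr)^2\Bigl(y-\frac{49}4\Bigr)^2\le0 .
\]
Each coefficient of $P$ is at least the corresponding coefficient of $P_0$. So $g\le P$ on $[0,19]$. For $y\ge19$ the cubic $(P(y)-1)/y$ is increasing and exceeds $0.14$, whence $P\ge1\ge g$.

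Similarly, the cubic tangent to $g$ at $\frac{25}{16}$ and $9$ is
\[
Q_0(y)=0.85490-0.77437\,y+0.13575\,y^2-0.006489\,y^3 .
\]
For $y\in[0,14]$ and some $\eta\in[0,14]$,
\[
g(y)-Q_0(y)=\frac{g^{(4)}(\eta)}{4!}\Bigl(y-\frac{25}{16}\Bigr)^2(y-9)^2\ge0 .
\]
Each coefficient of $Q$ is less than the corresponding coefficient of $Q_0$, so $Q\le g$ on $[0,14]$. For $y\ge14$, $Q$ is decreasing and $Q(y)\le Q(14)<-1\le g(y)$. This completes the proof of Lemma \ref{Lpoly}.

\end{document}
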